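\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\Hb}{\mathcal H_b}
\newcommand{\zC}{\mathbb C}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wwt}[1]{\widetilde{\widetilde{#1}}}
\newcommand{\dd}{\tilde{\tilde\delta}}

\begin{document}

\title[Evaluations in the fourth dual]{Evaluations in the fourth dual on algebras of analytic functions: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper of Carando, Dimant and Rodr\'iguez states that if $X$ has a quotient $F\oplus F'$ with $F$ non-reflexive, then each fiber of the spectrum of $\Hb(X)$ contains an evaluation in the fourth dual which is not an evaluation in the bidual. This is false as stated: it fails for $X=J\oplus J'$, where $J$ is James' space. We give a short proof of the statement when $F''/F$ is non-reflexive, and show that these are exactly the spaces $F$ for which it is true. Its application to spaces with a complemented copy of $\ell_1$ remains valid. The method also gives short proofs of the results of that paper on the sixth dual and on commuting evaluations.
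\end{abstract}

\subjclass[2020]{46G20, 46J15, 46B10}

\maketitle

Since the work of Aron, Cole and Gamelin \cite{ACG}, the spectrum $\M_b(X)$ of the algebra $\Hb(X)$ of entire functions of bounded type on a complex Banach space $X$ has been studied as a set fibered over $X''$. The fiber $\M_z$ over $z\in X''$ consists of the nonzero continuous homomorphisms $\Hb(X)\to\zC$ whose restriction to $X'$ is $z$. It always contains the evaluation $\tilde\delta_z(f)=\tilde f(z)$, where $\tilde f$ is the Aron--Berner extension of $f$ \cite{AB}. Repeating the extension gives evaluations $\dd_y(f)=\tilde{\tilde f}(y)$ at the points $y\in X^{iv}$, and likewise in higher duals. Let us call an evaluation in $\M_z$ \emph{new} if it differs from $\tilde\delta_z$.

Aron, Galindo, Garc\'ia and Maestre \cite[Theorem 1.3]{AGGM} proved that some fiber contains a new evaluation in $X^{iv}$ exactly when $X$ is not symmetrically regular. Carando, Dimant and Rodr\'iguez looked for one in every fiber. Their main result \cite[Theorem 1.1]{CDR} is that the following statement holds for every non-reflexive Banach space $F$.

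\begin{quote}
$(\mathrm S_F)$\quad \emph{If $X$ has a quotient isomorphic to $F\oplus F'$, then every fiber of $\M_b(X)$ contains a new evaluation at a point of $X^{iv}$.}
\end{quote}

We do not prove this for every non-reflexive $F$, because in that generality it is false. In Section \ref{sec-duals} we prove that
\[
(\mathrm S_F)\ \text{ holds if and only if }\ F''/F\ \text{ is not reflexive.}
\]
Thus $(\mathrm S_F)$ is true for $F=c_0$, which is the case needed for spaces with a complemented copy of $\ell_1$, and false for James' space. We also show that the original hypothesis does give new evaluations in $X^{iv}$ over a dense open subset of $X''$, and new evaluations in $X^{vi}$ over every point. In Section \ref{sec-conv} we interpret the counterexample in terms of convolution and recover \cite[Theorem 2.2]{CDR}.

The argument in \cite{CDR} computes the second extension of a quadratic polynomial by means of fourth transposes, splits $F^{v}$ into three summands, and then transfers the outcome from $F\oplus F'$ to $X$. Here only the first extension is computed. Its antisymmetric part determines the second extension at the points lying over the origin (Lemma \ref{lem-key}), and this antisymmetric part comes from the duality between $F''/F$ and its dual. One application of the Hahn--Banach theorem then gives the required point.

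Several ingredients are taken from earlier work. The polynomial is that of \cite[Example 1.6]{CDR}, and the computation of its first extension is essentially in \cite[Lemma 2.6]{CDR}. The passage from one fiber to all of them, by moving along a complex line, is the idea of \cite[Lemma 1.4]{CDR}; such lines are already used in \cite{AGGM}. The role of the antisymmetric part in convolution goes back to \cite[Section 6]{ACG}. Comparing the two copies of $X''$ in $X^{iv}$ is a classical device; see \cite{Bel} for its use with quasi-reflexive spaces.

\subsection*{Definitions and notation}

Every Banach space $Y$ is regarded as a subspace of $Y''$ through the canonical embedding $i_Y$. In particular $X\subseteq X''\subseteq X^{iv}\subseteq X^{vi}$ and $X'''=X'\oplus X^\perp$. We write
\[
p=i_{X'}':X^{iv}\to X''\qquad\text{and}\qquad j=i_X'':X''\to X^{iv}.
\]
The map $p$ is restriction to $X'$, so $\dd_y\in\M_{py}$. The map $j$ is the second natural embedding of $X''$ in $X^{iv}$. It is weak-star continuous, and
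\[
pu=pju=u\quad(u\in X''),\qquad jx=x\quad(x\in X).
\]
We use the standard fact that the bitranspose of a surjective operator between Banach spaces is surjective.

The extension of a continuous $m$-linear form $A$ on $X$ is
\[
\wt A(u_1,\dots,u_m)=\lim_{\alpha_1}\cdots\lim_{\alpha_m}A(x_{\alpha_1},\dots,x_{\alpha_m}),
\]
where $(x_{\alpha_i})$ is any net in $X$ converging weak-star to $u_i\in X''$. It has two elementary properties, the second of which is seen by using a constant net.
\begin{enumerate}
\item[(E1)] $\wt A$ is weak-star continuous in its first variable.
\item[(E2)] If $A$ is symmetric, an argument of $\wt A$ that belongs to $X$ can be moved to any position without changing the value.
\end{enumerate}

Let $\mathcal P(^mX)$ be the space of continuous $m$-homogeneous polynomials on $X$. If $P\in\mathcal P(^mX)$ has symmetric form $A$, then $\wt P(u)=\wt A(u,\dots,u)$. The symmetric form $B$ of $\wt P$ is the symmetrization of $\wt A$, and $\wwt P(y)=\wt B(y,\dots,y)$. Extending Taylor series term by term gives the continuous homomorphism $f\mapsto\tilde f$ from $\Hb(X)$ to $\Hb(X'')$ \cite{AB}.

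For $P\in\mathcal P(^2X)$ we put
\[
\omega_P(u,v)=\wt A(u,v)-\wt A(v,u)\qquad(u,v\in X'').
\]
The space $X$ is \emph{symmetrically regular} if $\omega_P=0$ for every such $P$. See \cite[Section 8]{ACG} for the equivalent definition by weakly compact operators.

\section{Evaluations in higher duals}\label{sec-duals}

We state the results first. The corrected form of \cite[Theorem 1.1]{CDR} is the following.

\begin{thm}\label{thm-main}
Let $F$ be a Banach space such that $F''/F$ is not reflexive, and let $X$ have a quotient isomorphic to $F\oplus F'$. Then for every $z\in X''$ there is $y\in X^{iv}$ with
\[
\dd_y\in\M_z\qquad\text{and}\qquad\dd_y\ne\tilde\delta_z.
\]
\end{thm}

The space $c_0''/c_0=\ell_\infty/c_0$ is not reflexive, since the indicators of a sequence of disjoint infinite sets span a copy of $c_0$ in it. Also, as noted in \cite{CDR}, the separable space $c_0\oplus\ell_1$ is a quotient of $\ell_1$. Hence \cite[Corollary 1.2]{CDR} holds unchanged.

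\begin{cor}
If $X$ contains a complemented copy of $\ell_1$, then every fiber of $\M_b(X)$ contains a new evaluation at a point of $X^{iv}$.
\end{cor}

The next theorem shows that the hypothesis on $F$ cannot be weakened.

\begin{thm}\label{thm-sharp}
Suppose that $X''/X$ is reflexive and let $x\in X$. If $y\in X^{iv}$ and $\dd_y\in\M_x$, then $\dd_y=\tilde\delta_x$. This applies to $X=F\oplus F'$ whenever $F''/F$ is reflexive.
\end{thm}

The (complexified) James space $J$ satisfies $\dim J''/J=1$ \cite{Jam}. So $J$ is not reflexive, and yet the fiber of $\M_b(J\oplus J')$ over $0$ contains no new evaluation in the fourth dual. This disproves \cite[Theorem 1.1]{CDR} as stated.

Part (a) of the following proposition requires no assumption on $F''/F$. Part (b) gives \cite[Proposition 1.3]{CDR}.

\begin{prop}\label{prop-rest}
Let $z\in X''$.
\begin{enumerate}
\item[(a)] If $Q:X\to F\oplus F'$ is a surjective operator and $Q''z\notin F\oplus F'$, then $\M_z$ contains a new evaluation at a point of $X^{iv}$.
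\item[(b)] If $X$ is not symmetrically regular, then $\M_z$ contains new evaluations at points of $X^{vi}$ arbitrarily close to $z$.
\end{enumerate}
\end{prop}

When $F$ is non-reflexive, the points excluded in (a) form a proper closed subspace of $X''$, and (b) applies to $X$ by Example \ref{exa} below. The space $J\oplus J'$ shows that the sixth dual in (b) cannot be replaced by the fourth. For $X=F\oplus F'$ the results above settle every fiber: \emph{$\M_z$ contains a new evaluation in $X^{iv}$ if and only if $z\notin X$ or $F''/F$ is not reflexive.}

\medskip

The proof of Theorem \ref{thm-main} uses only the next lemma and example.

\begin{lem}\label{lem-key}
Let $P\in\mathcal P(^2X)$ and let $w\in X^{iv}$ satisfy $pw=0$. If a net $(u_\alpha)$ in $X''$ converges weak-star to $w$ in $X^{iv}$, then
\[
2\wwt P(w)=\lim_\alpha\lim_\beta\omega_P(u_\alpha,u_\beta).
\]
\end{lem}

\begin{proof}
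The symmetric forms $A$ of $P$ and $B$ of $\wt P$ satisfy
\[
2B(u_\alpha,u_\beta)=\omega_P(u_\alpha,u_\beta)+2\wt A(u_\beta,u_\alpha).
\]
The iterated limit of the left side is $2\wwt P(w)$. Since $pw=0$, the net $(u_\beta)$ tends to $0$ in $\sigma(X'',X')$. By (E1), the last term tends to $0$ for each fixed $\alpha$.
\end{proof}

\begin{exa}\label{exa}
Let $Q=(S,T):X\to F\oplus F'$ be a surjective operator, let $G=F''/F$, and let $P(x)=2(Tx)(Sx)$. There is a surjective operator
\[
R:X''\to G\oplus G',\qquad Ru=(g_u,b_u),
\]
with kernel $\{u:Q''u\in F\oplus F'\}\supseteq X$, such that
\begin{equation}\label{eq-omega}
\omega_P(u,v)=b_u(g_v)-b_v(g_u).
\end{equation}
In particular, $\omega_P(\,\cdot\,,z)\neq0$ whenever $Q''z\notin F\oplus F'$.
\end{exa}

Indeed, write $S''u=a_u\in F''$ and $T''u=c_u+b_u$, with $c_u\in F'$ and $b_u\in F^\perp=G'$. Let $g_u$ be the class of $a_u$ in $G$. Then $R$ has the stated kernel, and it is onto because $Q''$ is. The symmetric form of $P$ is $A(x_1,x_2)=(Tx_1)(Sx_2)+(Tx_2)(Sx_1)$. Letting first $x_2\to v$ and then $x_1\to u$ weak-star, we get
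\[
\wt A(u,v)=(T''u)(a_v)+a_u(c_v)=b_u(g_v)+a_v(c_u)+a_u(c_v).
\]
The sum of the last two terms is symmetric in $u$ and $v$, which gives \eqref{eq-omega}. The final assertion holds because $(g_v,b_v)$ ranges over all of $G\oplus G'$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $P$, $G$ and $R$ as in Example \ref{exa}. Since $G$ is not reflexive, there are $\varphi\in G''$ and $\Phi\in G'''$ with $\Phi|_G=0$ and $\Phi(\varphi)=1$. Choose $y_0\in X^{iv}$ with $R''y_0=(\varphi,\Phi)$ and put $w=y_0-jpy_0$. Then $pw=0$. Moreover $R''w=(\varphi,\Phi)$, because $R''j=(R\,i_X)''=0$.

Let $(u_\alpha)$ be a net in $X''$ converging weak-star to $w$, and write $Ru_\alpha=(g_\alpha,b_\alpha)$. Then $g_\alpha\to\varphi$ and $b_\alpha\to\Phi$ weak-star. By Lemma \ref{lem-key} and \eqref{eq-omega},
\begin{align*}
2\wwt P(w)&=\lim_\alpha\lim_\beta\big(b_\alpha(g_\beta)-b_\beta(g_\alpha)\big)\\
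&=\lim_\alpha\big(\varphi(b_\alpha)-\Phi(g_\alpha)\big)=\Phi(\varphi)=1.
\end{align*}
Thus $t\mapsto\wwt P(z+tw)$ is a quadratic polynomial with leading coefficient $1/2$. Choose $t$ at which its value is not $\wt P(z)$. The point $y=z+tw$ satisfies $py=z$ and $\dd_y(P)\ne\tilde\delta_z(P)$.
\end{proof}

Theorem \ref{thm-sharp} and Proposition \ref{prop-rest} both follow from a binomial formula on the sum of the two copies of $X''$. An exponent indicates how many times an argument is repeated.

\begin{lem}\label{lem-binomial}
Let $P\in\mathcal P(^mX)$ have symmetric form $A$. For $u,v\in X''$,
\begin{equation}\label{eq-binomial}
\wwt P(jv+u)=\sum_{k=0}^m\binom mk\wt A(v^k,u^{m-k}).
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be the symmetrization of $\wt A$. Property (E2), applied to the form $B$ on $X''$, gives
\[
\wwt P(jv+u)=\sum_{k=0}^m\binom mk\wt B\big((jv)^k,u^{m-k}\big).
\]
Take a net $(x_\alpha)$ in $X$ converging weak-star to $v$ in $X''$. Then $x_\alpha=jx_\alpha\to jv$ weak-star in $X^{iv}$. By (E2) for $A$, all rearrangements of $(x_{\alpha_1},\dots,x_{\alpha_k},u^{m-k})$ give the same value of $\wt A$, so $B$ and $\wt A$ agree there. Hence
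\begin{align*}
\wt B\big((jv)^k,u^{m-k}\big)&=\lim_{\alpha_1}\cdots\lim_{\alpha_k}\wt A(x_{\alpha_1},\dots,x_{\alpha_k},u^{m-k})\\
&=\wt A(v^k,u^{m-k}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $y\in X^{iv}$ satisfy $py=x$. Since $X''/X$ is reflexive, the restriction of $y$ to $X^\perp=(X''/X)'$ is the evaluation at some $u\in X''$. Put $v=x-u$. The functionals $y$ and $jv+u$ agree on $X^\perp=\ker i_X'$, where $jv$ vanishes. They also agree on $X'$, where both equal $x$. As $X'''=X'\oplus X^\perp$, we have $y=jv+u$.

Let $P\in\mathcal P(^mX)$ have symmetric form $A$. By (E2) and multilinearity, $\wt A$ is symmetric on the subspace $X+\zC u$, which contains $u$ and $v$. Therefore \eqref{eq-binomial} becomes
\[
\wwt P(y)=\wt P(v+u)=P(x).
\]
The continuous homomorphisms $\dd_y$ and $\tilde\delta_x$ thus agree on all polynomials, and polynomials are dense in $\Hb(X)$.

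Finally, let $X=F\oplus F'$ and $G=F''/F$. Since $F'''/F'\cong F^\perp=G'$, we have $X''/X\cong G\oplus G'$, which is reflexive if $G$ is.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rest}]
For $m=2$ and $u=z-v$, formula \eqref{eq-binomial} reads
\begin{equation}\label{eq-shift}
\wwt P(z+jv-v)=\wt P(z)+\omega_P(v,z).
\end{equation}
Since $p(z+jv-v)=z$, part (a) follows from the last assertion of Example \ref{exa}.

For (b), choose $P\in\mathcal P(^2X)$ and $u,v\in X''$ with $\omega_P(v,u)\ne0$ and with $\|u\|$ as small as we wish. Put $y=z+ju-u$. By (E2), the form $\omega_{\wt P}$ on $X^{iv}$ vanishes when one of its arguments lies in $X''$. Hence
\[
\omega_{\wt P}(jv,y)=\omega_{\wt P}(jv,ju)=\omega_P(v,u),
\]
where the last equality holds because both sides can be computed with the same nets in $X$. Let $j_1=i_{X''}'':X^{iv}\to X^{vi}$ and $y_t=y+t(j_1jv-jv)$. The point $y_t\in X^{vi}$ restricts to $y$ on $X'''$, and so to $z$ on $X'$. Formula \eqref{eq-shift}, applied to the polynomial $\wt P$ on $X''$, gives
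\[
\wt{\wwt P}(y_t)=\wwt P(y)+t\,\omega_P(v,u).
\]
This differs from $\wt P(z)$ for all but one value of $t$, so we may take $t$ as small as we wish.
\end{proof}

\subsection*{A remark on the original argument}

The error in \cite{CDR} is in the last step of Example 1.6 there. The value of the second extension is written as $\xi(x^{iv})/4$, with $\xi\in F^{v}$ and $x^{iv}\in(F')^\perp\subseteq F^{iv}$. From $\xi\notin F'$ it is inferred that $\xi$ does not vanish on $(F')^\perp$. However, the annihilator of $(F')^\perp$ in $F^v$ is the weak-star closure of $F'$, namely $i_{F'}''(F''')$, and this is strictly larger than $F'$ when $F$ is not reflexive. By Theorem \ref{thm-sharp}, the functional $\xi$ does vanish on $(F')^\perp$ whenever $F''/F$ is reflexive.

\section{The convolution operation}\label{sec-conv}

The convolution of $\varphi,\psi\in\M_b(X)$, introduced in \cite{ACG}, is given by
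\[
(\varphi*\psi)(f)=\varphi\big(x\mapsto\psi(f(x+\cdot\,))\big).
\]
If $P\in\mathcal P(^mX)$ has symmetric form $A$, then
\[
\tilde\delta_u\big(P(x+\cdot\,)\big)=\sum_{k=0}^m\binom mk\wt A(x^k,u^{m-k}).
\]
Applying $\tilde\delta_v$ in the variable $x$ produces the right side of \eqref{eq-binomial}. Thus Lemma \ref{lem-binomial} says that
\begin{equation}\label{eq-conv}
\dd_{jv+u}=\tilde\delta_v*\tilde\delta_u.
\end{equation}
This explains the counterexample. When $X''/X$ is reflexive, every evaluation in $X^{iv}$ over the origin has the form $\tilde\delta_{-u}*\tilde\delta_u$, and this is the evaluation at $0$.

Example \ref{exa} also gives both cases of the commutativity theorem of \cite{CDR} at once.

\begin{thm}[{\cite[Theorem 2.2]{CDR}}]
Let $X=\ell_1$ or $X=F\oplus F'$. For every $z\in X''\setminus X$ there is $v\in X''$ such that $\tilde\delta_v*\tilde\delta_z\ne\tilde\delta_z*\tilde\delta_v$.
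\end{thm}

\begin{proof}
By \eqref{eq-binomial} and \eqref{eq-conv}, for $P\in\mathcal P(^2X)$ we have
\[
(\tilde\delta_v*\tilde\delta_z)(P)-(\tilde\delta_z*\tilde\delta_v)(P)=2\omega_P(v,z).
\]
By Example \ref{exa}, it suffices to find an operator $Q$ from $X$ onto a space of the form $F\oplus F'$ with $Q''z\notin F\oplus F'$. If $X=F\oplus F'$, take the identity. If $X=\ell_1$, identify $X$ with $\ell_1\oplus\ell_1$ and write $z=(z_1,z_2)$, ordering the summands so that $z_2\notin\ell_1$. Take a surjective operator $q:\ell_1\to c_0$ and let $Q=q\oplus\mathrm{id}$. Then $Q''z=(q''z_1,z_2)\notin c_0\oplus\ell_1$.
\end{proof}

\end{document}
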